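\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Dis}{\textsc{Dissolution}\xspace}
\newcommand{\Bia}{\textsc{Biased Dissolution}\xspace}
\newcommand{\Circ}{\textsc{Planar List Circulation}\xspace}
\newcommand{\decprob}[3]{\begin{quote}\textsc{#1}\\ \emph{Input:} #2\\ \emph{Question:} #3\end{quote}}

\title{Network-Based Vertex Dissolution\\ on Planar Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Bevern et al.\ classified the complexity of \Dis and \Bia by the old and new district sizes, and asked whether their dichotomy also holds on planar graphs. We prove that it does, even on planar bipartite graphs.

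We further determine, for all district sizes, the exact maximum degree at which each problem becomes NP-complete, both on planar and on general graphs. Planarity helps in exactly one situation: when the ratio between the district size and its increase is an integer $a\ge7$ and the degree bound is~$a$.
\end{abstract}

\section{Introduction}
Vertex dissolution, introduced by van Bevern et al.~\cite{source}, models the shrinking of a network whose vertices must stay equally loaded. Every vertex of a graph holds $s$ entities. Some vertices are removed and hand their entities to surviving neighbors, and every survivor must gain exactly $\Delta$ entities. \Dis asks whether this is possible. In \Bia, the entities are of two types, A and B, and type~A must obtain the majority in a prescribed number of survivors.

On general graphs, \Dis is NP-complete unless $s=\Delta$, and \Bia is NP-complete unless $s=\Delta=1$. The exceptions are polynomial-time solvable \cite[Theorems 2 and 3]{source}. We extend this dichotomy to planar graphs and to every bound on the maximum degree.

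\subsection{An application scenario}
Suppose that an electoral reform enlarges all districts by forty percent, by splitting some of them among their neighbors. Then $s:\Delta=5:2$. Since the districts lie on a map, their neighborhood graph is planar and usually has small degrees. The general hardness proof in~\cite{source} uses cliques, while the planar one needs one of $s$ and $\Delta$ to divide the other. Thus neither applies. We show that deciding whether this reform is feasible is NP-complete even on maps in which no district has more than three neighbors.

\subsection{Related work}
The closest earlier result is \cite[Theorem 4]{source}, which builds on Berman et al.~\cite{berman}: \Dis is NP-complete on planar graphs if one of $s$ and $\Delta$ is a proper multiple of the other. For ratio two, this holds on subcubic grid graphs~\cite{stars}. Kratochv\'il and K\v{r}iv\'anek~\cite{codes} proved that finding perfect codes is NP-hard in $a$-regular graphs for $a\ge4$ and in planar cubic graphs. This settles integer ratio~$a$ with maximum degree~$a$ on general graphs, and the case $a=3$ on planar graphs. To our knowledge, the planar complexity was open for all non-integer ratios, and for \Bia with $s=\Delta\ge2$.

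The reduction in~\cite{source} starts from \textsc{Exact Cover by $t$-Sets} with $t=(s+\Delta)/\gcd(s,\Delta)$. The MIT Hardness Group \cite[Corollary 3.18]{mit} recently showed that the planar version of this problem is NP-hard for $t\in\{3,4\}$ and in~P otherwise. Tractability for $t\ge5$, even of counting, is due to Cai et al.~\cite{holant}. Hence that route yields no new ratio. We use circulations instead. Our algorithm borrows from \cite{holant,mit} the idea of contracting groups of equivalent variables and then applying Euler's formula.

\subsection{Remark on nomenclature}
As in~\cite{source}, vertices are also called districts, and entities are called voters or supporters.

\subsection{Contributions and organization of this paper}
Write $\max(s,\Delta)/\min(s,\Delta)=a/b$ in lowest terms, and let
\[
\kappa:=\max\Bigl\{3,\;1+\Bigl\lceil\frac{a-1}{b}\Bigr\rceil\Bigr\},
\qquad
\kappa_{\rm pl}:=\begin{cases}\kappa+1&\text{if $b=1$ and $a\ge7$,}\\ \kappa&\text{otherwise.}\end{cases}
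\]

\begin{theorem}\label{thm:main}
Fix positive integers $s$, $\Delta$, and $k$. On planar graphs of maximum degree at most~$k$,
\begin{itemize}
\item \Dis is NP-complete if $s\ne\Delta$ and $k\ge\kappa_{\rm pl}$,
\item \Bia is NP-complete if $(s,\Delta)\ne(1,1)$ and $k\ge\kappa_{\rm pl}$,
\end{itemize}
and all other cases are polynomial-time solvable. Without the planarity restriction, the same holds with $\kappa$ in place of $\kappa_{\rm pl}$.
\end{theorem}

\noindent Our hard planar instances are also bipartite, except when $b=1$ and $3\le a=k\le6$.

Section~\ref{sec:setting} gives the definitions. Section~\ref{sec:relations} collects facts on flows and introduces the circulation problem from which we reduce. Section~\ref{sec:hard} contains the hardness proofs. Section~\ref{sec:special} treats the tractable cases, including the planar case with $b=1$ and $k=a\ge7$, and completes the proof of Theorem~\ref{thm:main}.

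\section{Formal setting}\label{sec:setting}
\subsection{Graphs and networks}
Input graphs $G=(V,E)$ are nonempty, simple, and undirected. We write $N[v]$ for the set consisting of $v$ and its neighbors. A \emph{network} is a loopless directed multigraph, and we speak of its \emph{nodes} and \emph{arcs}. A \emph{circulation} assigns numbers to the arcs so that inflow equals outflow at every node.

\subsection{Dissolutions}
\begin{definition}[\cite{source}]
Let every vertex of $G$ hold $s$ voters. An \emph{$(s,\Delta)$-dissolution} declares each vertex \emph{dissolved} or \emph{remaining} and moves each voter of a dissolved vertex to a remaining neighbor, so that every remaining vertex receives exactly $\Delta$ voters. The \emph{load} of an edge is the number of voters moved along it.
\end{definition}

\noindent If each voter supports A or B, then a remaining district is \emph{won} if more than half of its $s+\Delta$ voters support~A, and \emph{lost} otherwise. The numbers $s$ and $\Delta$ are fixed throughout.

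\decprob{Dissolution}{A graph $G$.}{Does $G$ have an $(s,\Delta)$-dissolution?}
\decprob{Biased Dissolution}{A graph $G$, the number of A-supporters in each district, and an integer $r_\alpha$.}{Does $G$ have an $(s,\Delta)$-dissolution with at least $r_\alpha$ won districts?}

\noindent Both problems are in NP. The first reduces to the second by letting all voters support~A and setting $r_\alpha=1$.

\section{Relations to established models}\label{sec:relations}
\subsection{Flow networks}
The following lemma is implicit in~\cite{source}.

\begin{lemma}\label{lem:scale}
A graph has an $(s,\Delta)$-dissolution if and only if it has an $(a,b)$-dissolution.
\end{lemma}
\begin{proof}
Reversing all movements exchanges $s$ and $\Delta$, so let $(s,\Delta)=(\gamma a,\gamma b)$. For a fixed set of dissolved vertices, the loads are the integer solutions of a transportation problem. Such a problem has an integer solution whenever it has a fractional one. Hence dividing all supplies and demands by $\gamma$ does not affect solvability.
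\end{proof}

\begin{lemma}\label{lem:mod}
In an $(a,b)$-dissolution, every load is at most $b$, and the net number of voters leaving a vertex set $U$ is congruent to $a|U|$ modulo $a+b$.
\end{lemma}
\begin{proof}
A remaining vertex receives only $b$ voters. Each vertex of $U$ contributes $a$ or $-b$ to the net number, and $-b\equiv a \pmod{a+b}$.
\end{proof}

\subsection{Planar circulations}
We use three kinds of arcs. The flow on an \emph{optional} arc must lie in $\{0,1\}$, on a \emph{mandatory} arc in $\{1\}$, and on a \emph{double} arc in $\{0,2\}$. A circulation obeying these lists is \emph{valid}.

\decprob{Planar List Circulation}{A plane network with arcs of these kinds. Every node has three arcs, at least one entering and at least one leaving. A double arc is the only arc leaving its tail and the only arc entering its head, and no two double arcs share a node.}{Is there a valid circulation?}

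\noindent Closely related problems are known to be hard, namely planar orientation with synchronizers~\cite{mit} and planar all-or-nothing flow with capacities one and two~\cite{xalp}. We give a direct proof for the form that we need.

\begin{lemma}\label{lem:circ}
\Circ is NP-hard.
\end{lemma}
\begin{proof}
A connected plane graph is $3$-colorable if and only if its dual, oriented arbitrarily, has a circulation with values in $\{\pm1,\pm2\}$~\cite{tutte}. Planar $3$-colorability is NP-hard~\cite{gjs}, and hence so is the existence of such a circulation in a plane network. Loops and isolated nodes can be discarded.

Replace each arc $uv$ by five parallel strands: a mandatory and an optional arc from $u$ to $v$, and three optional arcs from $v$ to $u$. Let the first two of these three merge into a double arc and split again into two optional arcs. Further along, do the same with the second and the third. The three strands must then carry equal flow. So the possible net flows from $u$ to $v$ are exactly $\{1,2\}-\{0,3\}=\{\pm1,\pm2\}$.

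An original node now has entering arcs $e_1,\dots,e_p$ and leaving arcs $f_1,\dots,f_q$, where $p,q\ge2$ and none of these arcs is double. Replace the node as follows. Each $e_i$ branches through a binary tree into $q$ arcs, and each $f_j$ is fed through a binary tree by $p$ arcs. The $j$th arc from $e_i$ is identified with the $i$th arc toward $f_j$. All new arcs are optional. This network can route any $0/1$-values on the $e_i$ and $f_j$ that have equal sums, along arc-disjoint paths, and no others.

Draw this network in a small disk with polynomially many simple crossings. At a crossing, the two entering half-arcs are consecutive. Replace the crossing by two disjoint directed paths running side by side. Add an arc from the first path to the second and, further along, one from the second to the first, all arcs again being optional. This gadget realizes all $0/1$-values with equal inflow and outflow. So every previous routing survives, and flow is still conserved across the disk. The result is an equivalent instance of \Circ.
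\end{proof}

\section{Hardness with respect to district sizes and degree}\label{sec:hard}
\subsection{Dissolution}
In this subsection $s\neq\Delta$, and by Lemma~\ref{lem:scale} we consider $(a,b)$-dissolutions with $a>b$. A $(2,1)$-dissolution is a partition into three-vertex paths. Its existence is NP-hard to decide on subcubic grid graphs~\cite{stars}, which are planar and bipartite. We therefore construct gadgets only for $(a,b)\ne(2,1)$. In particular, $a\ge3$ and $a\ne2b$.

We first adjust supplies and demands by pendant trees. They take the place of the B\'ezout cliques of~\cite{source}. Trees of a similar kind occur in~\cite{nmp}.

For $1\le j<b$, define a rooted tree $S_j$ as follows. The root has $\lfloor(a-j)/b\rfloor$ leaf children. If $\rho:=(a-j)\bmod b$ is nonzero, then the root has one more child, whose only child is the root of a copy of $S_{b-\rho}$. The recursion stops because $b-\rho\equiv j-a\pmod b$ and $\gcd(a,b)=1$. The root has $\lceil(a-j)/b\rceil\le\kappa-1$ children. By induction, voters can be moved within $S_j$ so that the root is dissolved with $j$ voters left over, and all other vertices meet the conditions of a dissolution.

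For $1\le j<b$, a \emph{$j$-sink} is a vertex joined to the root of a private copy of $S_{b-j}$. A \emph{$b$-sink} is a plain vertex. For $a-b\le j<a$, a \emph{$j$-source} is a vertex joined to a private $(a-j)$-sink. Since $2b<a+b$, Lemma~\ref{lem:mod} determines the movement across the edge that attaches a pendant tree. Hence, in every dissolution:
\begin{itemize}
\item a $j$-sink with $j<b$ remains;
\item a $j$-sink sends nothing into its tree and, if it remains, receives exactly $j$ voters over its other edges;
\item a $j$-source is dissolved and sends exactly $j$ voters over its other edges.
\end{itemize}
Conversely, these movements can always be completed inside the trees.

The next gadget, a \emph{toggle}, will represent an arc.

\begin{lemma}\label{lem:toggle}
For $w\in\{1,2\}$ there is a plane bipartite graph, the \emph{toggle of weight $w$}, with two \emph{ports} on its outer face and in the same color class, such that the following holds.
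\begin{enumerate}
\item[(i)] Suppose that the toggle is joined to the rest of a graph only at its ports. In every dissolution, one port is dissolved and sends exactly $w$ voters out of the toggle, and the other port exchanges no voters with the outside. Both choices can be completed inside the toggle.
\item[(ii)] All degrees are at most $\kappa$. The ports have degree at most $\kappa-1$, and degree $a-w$ if $b=1$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=19pt,inner sep=0pt},
 bun/.style={draw,rounded corners,fill=gray!15}]
\node[v] (p) at (0,0) {$p$};
\node[v] (q) at (6,0) {$q$};
\node[v] (pp) at (0,1.2) {$p'$};
\node[v] (qq) at (6,1.2) {$q'$};
\node[bun] (A) at (3,1.2) {demand $a-b$};
\node[bun] (B) at (3,0) {demand $a-b-w$};
\draw[thick] (p)--(pp) (q)--(qq);
\draw[double] (pp)--(A)--(qq) (p)--(B)--(q);
\draw[dashed] (p)--(-1.2,0) (q)--(7.2,0);
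\end{tikzpicture}
\caption{The toggle of weight $w\le a-b$. The boxes are bundles.}\label{fig:toggle}
\end{figure}

\begin{proof}
A \emph{bundle of demand $m\ge0$} between two vertices is a set of $\lceil m/b\rceil$ common neighbors: $\lfloor m/b\rfloor$ many $b$-sinks and, if $b\nmid m$, one $(m\bmod b)$-sink.

First let $a-b\ge w$. Take ports $p,q$, vertices $p',q'$, and edges $pp'$ and $qq'$. Add a bundle of demand $a-b$ between $p'$ and $q'$, and a bundle of demand $a-b-w$ between $p$ and $q$ (Figure~\ref{fig:toggle}). Then $p',q'$ have degree $\lceil a/b\rceil$ and $p,q$ have degree $\lceil(a-w)/b\rceil$, which gives~(ii).

All sinks of the first bundle remain, because it contains a $b$-sink only if $a>2b$, and then no vertex of degree two can be dissolved. So one of $p',q'$, say $p'$, is dissolved. It can send at most $a-b$ voters to the bundle and at most $b$ to $p$, and must therefore send exactly these numbers. Thus $p$ remains and accepts no further voters. Since the bundle is full, $q'$ cannot be dissolved, and it receives $b$ voters from $q$. So $q$ is dissolved. The sinks of the second bundle cannot send voters anywhere. They remain and take $a-b-w$ voters from $q$, which leaves exactly $w$. These movements and their mirror image are feasible, proving~(i).

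Otherwise $a=b+1$, $w=2$, and $b\ge2$. Take two ports with two common neighbors, a $b$-source and a $(b-1)$-sink. The source needs a remaining port, and the sink needs a dissolved one. The remaining port is filled by the source. The dissolved port has $a-(b-1)=2$ voters left.
\end{proof}

\begin{theorem}\label{thm:dis}
Let $s\ne\Delta$. \Dis is NP-hard
\begin{enumerate}
\item[(a)] on planar bipartite graphs of maximum degree at most $\kappa$, if $b\ge2$;
\item[(b)] on planar bipartite graphs of maximum degree at most $a+1$, if $b=1$;
\item[(c)] on graphs of maximum degree at most $a$, if $b=1$ and $a\ge3$, and on planar such graphs if moreover $a\le6$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $(a,b)=(2,1)$ was discussed above. For the others we reduce from \Circ. Let $w_e:=2$ for double arcs and $w_e:=1$ for all other arcs. The \emph{demand} $d(x)$ of a node $x$ is the sum of $w_e$ over the arcs leaving $x$. Note that $d(x)\in\{1,2\}$, and that $d(x)=2$ at both ends of a double arc.

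Replace each arc $e$ by a toggle of weight $w_e$, with one port at the tail and one at the head. Replace each node $x$ by a gadget joined to its three ports, but omit the joining edge at the tail port of each mandatory arc. We need node gadgets with the following property.
\begin{quote}
(N) In every dissolution, the gadget of $x$ receives exactly $d(x)$ voters from its ports. Conversely, if each joined port sends either nothing or the weight of its toggle, and the total is $d(x)$, then the movement can be completed inside the gadget.
\end{quote}

Assume (N). Given the states of the toggles, set $f(e):=w_e$ if the head port of $e$ is dissolved, and $f(e):=0$ otherwise. By Lemma~\ref{lem:toggle}, the functions that can arise are exactly those obeying the lists. The gadget of $x$ is sent
\[
\sum_{e\text{ enters }x}f(e)+\sum_{e\text{ leaves }x}\bigl(w_e-f(e)\bigr)
\]
voters, and this equals $d(x)$ if and only if $f$ is conserved at $x$. Thus a dissolution exists if and only if a valid circulation exists.

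It remains to construct the gadget of a node with demand $d$. Recall that ports never accept voters from outside their toggles.

\smallskip\noindent\emph{Case 1: $b\ge2$, and $\kappa\ge4$ or $d=b$.} Take one $d$-sink adjacent to the three ports. It cannot send voters anywhere, so it remains, and (N) holds. Its degree is three if $d=b$ and four otherwise.

\smallskip\noindent\emph{Case 2: $\kappa=3$ and $d<b$.} Here $a\le2b+1$, so $j:=\max\{b,a-b\}$ is $b$ or $b+1$. Take a $j$-source adjacent to a $b$-sink $c_1$ and to a $(d+j-b)$-sink $c_2$. This is possible since $a-b\le j<a$ and $1\le d+j-b\le b$. Join $c_1$ to two consecutive ports and $c_2$ to the third. All degrees are at most three. Neither sink can send voters anywhere, so both remain, and together they need $b+(d+j-b)-j=d$ voters from the ports. Each sink needs at least $d$ voters in total. So the source can fill them up however the $d$ voters arrive.

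\smallskip\noindent\emph{Case 3: $b=1$.} If $d=1$, take one vertex adjacent to the three ports. At an end of a double arc, take two vertices, join both to the port of the double arc, and join each to one of the other two ports. These vertices cannot be dissolved, so (N) holds.

This leaves nodes with $d=2$ and three toggles of weight one. Take vertices $c_1,c_2,c_3$, join each to its own port, and add one of the following \emph{selectors}.
\begin{enumerate}
\item[(S1)] A toggle of weight one, with one port joined to $c_1$ and $c_2$ and the other joined to $c_3$. The maximum degree is $a+1$.
\item[(S2)] A triangle $y_1y_2y_3$ with $a-3$ common neighbors, and the edges $y_ic_i$. The maximum degree is $a$. For $a\le4$, the common neighbor, if any, is drawn inside the triangle.
\item[(S3)] For $a\in\{5,6\}$, draw an octahedron with antipodal pairs $y_i,y_i'$ and outer face $y_1y_2y_3$. Put a new vertex in each inner face and join it to the three corners of that face. If $a=5$, skip one pair of opposite inner faces. Delete all edges of the octahedron except those of the triangles $y_1y_2y_3$ and $y_1'y_2'y_3'$, and add the edges $y_ic_i$. Every $y_i$ and $y_i'$ has degree~$a$.
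\end{enumerate}
Each selector can supply any one prescribed $c_i$ and nothing else. For (S1), this is Lemma~\ref{lem:toggle}. In (S2), dissolve $y_i$. In (S3), dissolve $y_i$ and $y_i'$; every face of the octahedron contains exactly one of them. This proves the second part of~(N). For the first part, the gadget receives between zero and three voters. By Lemma~\ref{lem:mod}, this number is determined modulo $a+1\ge4$ by the size of the gadget, and we have just seen that two is the right residue.

\smallskip
Use (S1) for part~(b). For part~(c), use (S3) if $a\in\{5,6\}$ and (S2) otherwise. The degree bounds follow from Lemma~\ref{lem:toggle}(ii). Except for (S2) with $a\ge5$, every gadget can be drawn in a disk with its joining edges leaving the disk, so the graph is planar. Except for (S2) and (S3), every node gadget is bipartite with all neighbors of the three ports in one color class. So the graphs in parts (a) and~(b) are bipartite.
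\end{proof}

\subsection{Biased Dissolution}
Theorem~\ref{thm:dis} carries over to \Bia, so only $s=\Delta$ is left. In this case the loads at every vertex sum to~$s$. We use this to encode conservation, and we enforce the lists through the number of lost districts. A remaining district is lost if and only if it ends up with at least $s$ B-supporters.

For $1\le j\le s$, a \emph{$j$-test} is a path $y_1y_2y_3y_4$ of degree-two vertices that hold $s-j$, $s$, $s$, and $s-j$ B-supporters, respectively. The edges $y_1y_2$ and $y_3y_4$ always have the same load $\ell$. We say that the test \emph{fires} if $\ell\ge j$.

\begin{lemma}\label{lem:test}
Suppose that the two outside neighbors of a test hold only A-supporters. In every $(s,s)$-dissolution, the test contains exactly two lost districts if it fires, and exactly one otherwise.
\end{lemma}
\begin{proof}
If $\ell=s$, then each of the pairs $y_1y_2$ and $y_3y_4$ merges into one lost district. If $\ell<s$, then $y_2y_3$ has positive load. By symmetry, let $y_2$ remain and $y_3$ be dissolved. Then $y_2$ is lost. If $\ell=0$, then $y_1$ and $y_4$ receive no B-supporters and are not lost. If $\ell>0$, then $y_1$ is dissolved and $y_4$ remains with $s-j+\ell$ B-supporters. It is lost exactly if $\ell\ge j$.
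\end{proof}

\begin{theorem}\label{thm:biased}
For $s=\Delta\ge2$, \Bia is NP-hard on planar bipartite graphs of maximum degree three.
\end{theorem}
\begin{proof}
We reduce from \Circ. Color a node black if two arcs leave it, and white otherwise. Replace each arc by a sufficiently long path of bounded length, with its parity chosen so that the coloring extends to a proper $2$-coloring. An edge is \emph{forward} if it leads from black to white in the direction of its arc, and \emph{backward} otherwise.

In a dissolution, all forward edges on the path of an arc $e$ have the same load $f(e)$, and all backward edges have load $s-f(e)$. At a node, the two arcs $e_1,e_2$ of equal direction contribute forward edges, and the third arc $e_0$ contributes a backward edge. Thus $f(e_1)+f(e_2)+s-f(e_0)=s$, and $f$ is a circulation. Conversely, every circulation with values in $\{0,\dots,s\}$ arises in this way, by dissolving the black vertices. In particular, the number $n$ of vertices is even.

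Place tests on the paths, separated from one another and from the nodes by at least two vertices. By letting a $j$-test start with a forward or a backward edge, we make it fire exactly if $f(e)\ge j$ or exactly if $f(e)\le s-j$, respectively. Since $s\ge2$, we can use tests for the following conditions:
\begin{center}
\begin{tabular}{ll}
optional arc: & $f(e)\ge2$;\\
mandatory arc: & $f(e)\ge2$, and a second test for $f(e)\le0$;\\
double arc: & $f(e)\ge1$, and a second test for $f(e)\le1$.
\end{tabular}
\end{center}
All other districts hold only A-supporters. Each of them receives at most $s-1$ B-supporters and so is never lost.

Let there be $T$ tests and $M$ double arcs, and set $r_\alpha:=n/2-T-M$. Exactly $n/2$ districts remain. By Lemma~\ref{lem:test}, at least $r_\alpha$ of them are won if and only if at most $M$ tests fire. On a double arc at least one test fires, and both fire exactly if $f(e)=1$. So the target is met if and only if $f$ obeys the lists of the optional and mandatory arcs and avoids the value one on double arcs. Conservation then bounds the flow on double arcs by two. Hence the target is met exactly if $f$ is valid.
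\end{proof}

\section{Special graph classes}\label{sec:special}
\subsection{Graphs of small degree}
\begin{proposition}\label{prop:small}
Both problems are polynomial-time solvable on graphs of maximum degree $k<\kappa$.
\end{proposition}
\begin{proof}
If $k\le2$, then the treewidth is at most two, and for fixed $s$ and $\Delta$ both problems are solvable in linear time on graphs of bounded treewidth \cite[Theorem 6]{source}.

If $3\le k<\kappa$, then no dissolution exists. Indeed, consider an $(a,b)$-dissolution and a component of the graph formed by the edges of positive load. Since $\gcd(a,b)=1$, it has $mb$ dissolved and $ma$ remaining vertices for some $m\ge1$. It has at least $m(a+b)-1$ and at most $kmb$ edges. Thus $(k-1)b\ge a-1/m\ge a-1$, which gives $k\ge\kappa$.
\end{proof}

\subsection{Planar graphs whose degree equals the ratio}
Let $b=1$ and $a\ge7$, and let $G=(V,E)$ be planar with maximum degree at most~$a$. For a set $P$ of vertices of degree $a$, define the polytope
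\[
Q(P):=\Bigl\{x\in\mathbb R_{\ge0}^{P}\;\Bigm|\;\sum_{v\in N[u]\cap P}x_v=1\text{ for all }u\in V\Bigr\}.
\]
Call $P$ \emph{consistent} if $Q(P)\ne\emptyset$ and, for every $v\in P$, some $x\in Q(P)$ has $x_v=1$. The algorithm rests on the following structural fact, whose proof we defer.

\begin{lemma}\label{lem:key}
If $P$ is consistent, then $|N[u]\cap P|\le2$ for all $u\in V$.
\end{lemma}

\begin{theorem}\label{thm:alg}
If $b=1$ and $a\ge7$, then both problems are polynomial-time solvable on planar graphs of maximum degree at most $a$.
\end{theorem}
\begin{proof}
Let $\{s,\Delta\}=\{\gamma,a\gamma\}$. Call a vertex a \emph{center} of a dissolution if its loads sum to $a\gamma$. Every load is at most $\gamma$, so a center has degree $a$ and all its edges have load $\gamma$. Hence the sets of centers of dissolutions are exactly the sets of degree-$a$ vertices whose closed neighborhoods partition $V$. For a given set of centers, the largest number of won districts is a sum of one term per center. Each term depends only on the star around that center and can be computed in constant time.

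Start with the set $P$ of all vertices of degree $a$. While some $v\in P$ has no $x\in Q(P)$ with $x_v=1$, delete $v$ from $P$. This needs polynomially many linear programs and never deletes a center of a dissolution. If $Q(P)=\emptyset$ in the end, reject. Otherwise $P$ is consistent, and by Lemma~\ref{lem:key} each equation reads $x_v=1$ or $x_v+x_w=1$. Each connected part of such a system has at most two $0/1$-solutions. Reject if some part has none. Otherwise, choose a best solution for each part independently.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We write $v$ for the variable $x_v$. Unless a point is specified, a relation between variables is meant to hold on all of $Q(P)$. Since every variable attains the value one, no variable vanishes identically, and
\begin{equation}\label{eq:star}
\text{if $y+y'\le1$, then no variable $t$ satisfies both $t\le y$ and $t\le y'$.}
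\end{equation}
Suppose that the equation of some vertex has at least three variables. We construct a plane multigraph $\Gamma$ and derive a contradiction by discharging.

\medskip\noindent\textbf{The multigraph $\Gamma$.}
Delete all edges with no end in $P$, and keep only the component of the offending vertex. If an equation reads $v=1$, then no equation containing $v$ contains another variable, so the component of $v$ is a star with just one variable. Thus every equation in our component has at least two variables.

If $v\in P$ has exactly one neighbor $w$ in $P$, then $v+w=1$, and the equation of $w$ shows that $w$ has no other neighbor in $P$. We call $v,w$ a \emph{pair}. All other vertices of $P$ are \emph{hubs}, and edges between hubs are \emph{links}. Every hub has at least two links. A vertex outside $P$ of degree at least three is a \emph{clause}, and its edges are \emph{legs}. The components left after removing all clauses and links are \emph{blocks}.

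Within a block, each pair and each vertex outside $P$ gives an equation $v+w=1$. Since no variable is identically $1/2$, the $P$-vertices of a block split into two \emph{sides}. Variables on the same side are equal, and variables on opposite sides sum to one. The ends of a link have sum at most one, but not identically one, so they lie in different blocks. The two sides of a block contain equally many paired vertices and equally many ends of edges inside the block. As all vertices of $P$ have degree $a$, we obtain:
\begin{quote}
(B) The numbers of edges leaving the two sides of a block differ by $a$ times the difference between their numbers of hubs.
\end{quote}

Contract a spanning tree of each block and discard the other edges inside the block. Each edge end at a block keeps its variable and its side. The variables of the legs of a clause sum to one.

By (B), a block of degree two has one edge on each side, and so both edges are legs. Their variables sum to one, so they lead to different clauses. Contract both legs. The result is again a clause, in the sense that it has degree at least three and its variables sum to one. Repeat until no block has degree two, and call the resulting connected plane multigraph $\Gamma$.

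A block is \emph{pure} if all its edges are on one side, and \emph{mixed} otherwise. By~(B), a pure block has $m\ge1$ hubs and $am$ edges. A leg is \emph{light} if its clause has degree three, and \emph{heavy} otherwise.

A \emph{corner} is the angle between two consecutive edges at a block. It is a \emph{switch} if the edges are on opposite sides. Otherwise it is \emph{straight}, and it has a well-defined variable. Leave a corner along one of its edges and follow the face boundary to the next block. We call the corner reached the \emph{next corner} along that edge, and the variable at which we arrive the \emph{facing variable}. For a link, this is its other end. For a leg, it is the variable of a neighboring leg of the clause. Thus a leg with variable $v$ has two facing variables, one for each of its corners. Their sum is at most $1-v$, with equality if the leg is light.

\begin{claim}\label{cl:face}
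Every face has at least two straight corners. If it has exactly two, then the variable of either is at most each of the two facing variables of the other.
\end{claim}

\noindent To see this, walk along the face. If we leave a block with variable $y$ and reach the next one with variable $y'$, then $y+y'\le1$. Equality does not hold identically, because $y$ and $y'$ occur in an equation with a third variable. If we have reached a switch, then we leave it with the variable $1-y'\ge y$. So the variables with which we leave blocks do not decrease until we reach a straight corner. On a face without straight corners they would all be equal, which we just excluded. Hence the variable $t$ of each straight corner is at most the facing variable $y$ of the following straight corner on the edge by which we arrive. If this is the same corner, then $t+y\le1$, contradicting~\eqref{eq:star}. Walking in both directions proves the claim.

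\medskip\noindent\textbf{Charges.}
Give charge $6\sigma-12$ to a block with $\sigma$ switches, $6d-12$ to a clause of degree $d$, and $6q-12$ to a face with $q$ straight corners. The numbers $\sigma$, $d$, and $q$ sum to twice the number of edges. By Euler's formula, the total charge is $-24$. Only pure blocks have negative charge, namely $-12$. We redistribute the charge so that nothing negative is left. The first three rules are these.
\begin{enumerate}
\item[(R1)] A clause sends $2$ along each light leg and $3$ along each heavy leg.
\item[(R2)] A face with at least three straight corners sends $2$ through each of them to its block.
\item[(R3)] For each corner of a pure block and each leg of that corner, if the next corner along the leg is a switch, then the block of the switch sends $2$ to the pure block.
\end{enumerate}
A corner of a pure block is \emph{free} if it causes no payment under (R2) or (R3). At a free corner, the next corner along a leg is the only other straight corner of the face. By Claim~\ref{cl:face}:
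\begin{quote}
(F) At a free corner, the facing variable of a leg is at most the facing variable of the other edge.
\end{quote}

A \emph{sector} of a block consists of the legs and corners between two links of the same hub, provided that no other link lies between them. Let $v$ be this hub and let $u,u'$ be the other ends of the two links, so that $v+u+u'\le1$. A sector without legs is a single straight corner. By Claim~\ref{cl:face} and~\eqref{eq:star}, it is paid under (R2), whether the block is pure or mixed.

Call a sector of a pure block \emph{free} if all its corners are free. It then has $j\ge1$ legs. By~(F), there are variables $z_0,\dots,z_j$ such that the $i$th leg has the facing variables $z_{i-1}$ and $z_i$, and
\begin{equation}\label{eq:chain}
z_0\le u,\qquad z_j\le u',\qquad z_{i-1}+z_i\le1-v\ \text{ with equality for light legs.}
\end{equation}

\begin{claim}\label{cl:sector}
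A free sector with an even number of legs has at least two heavy legs. A free sector whose hub has at least three links has at least one heavy leg.
\end{claim}

\noindent Indeed, let $j$ be even and let all legs except possibly the $i$th be light. By symmetry, assume that an odd number of legs precede it and an even number follow it. Then $z_{i-1}=1-v-z_0\ge u'\ge z_j=z_i$, contradicting~\eqref{eq:star}. If $j$ is odd and all legs are light, then $u+u'\ge z_0+z_j=1-v$. A third neighbor of $v$ in $P$ would then vanish identically. This proves the claim.

\medskip\noindent\textbf{Income of pure blocks.}
Consider a pure block with $\ell$ legs, $h$ of them heavy, that receives $g$ payments under (R2) and (R3). Put $c:=\ell+g$. Its income is $2c+h$, and $c$ is at least the number of its sectors.

Suppose that the block has several hubs. Take two of them at maximum distance in its spanning tree, with $p$ and $p'$ links. For each of the two, the links of all other hubs lie in a single gap between its own links. So there are at least $p+p'-2$ sectors. Also $\ell\ge(a-p)+(a-p')$. Adding these bounds gives $2c\ge2a-2$, so $c\ge6$.

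Suppose that the block has one hub, with $p$ links. Then it has $p$ sectors and $\ell=a-p$ legs, so $c\ge\max\{p,a-p\}\ge4$. If $p\ge3$, then every sector has a heavy leg or a payment by Claim~\ref{cl:sector}. Hence $g+h\ge p$ and
\begin{equation}\label{eq:income}
2c+h=c+\ell+(g+h)\ge c+a\ge c+7 .
\end{equation}
Every pure block is therefore of one of the following types.
\begin{enumerate}
\item[(I)] $c\ge6$.
\item[(II)] $c=5$ and $p=2$. Then $\ell=5$ and $g=0$. One of the two sectors has an even number of legs, and so it has at least two heavy legs.
\item[(III)] $c=5$ and $p\ge3$. Then $h\ge2$ by~\eqref{eq:income}. If $h=2$, then $g+h=p$, so every sector with a heavy leg is free and has only one heavy leg.
\item[(IV)] $c=\ell=4$. Then $g=0$ and $p\in\{3,4\}$. The sectors are free and have $1,1,2$ or $1,1,1,1$ legs. All legs are heavy by Claim~\ref{cl:sector}.
\item[(V)] $c=4$, $\ell=3$, and $p=4$. Then $g=1$. One sector has no leg and receives the payment. The other three are free and have one heavy leg each.
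\end{enumerate}
Types (I)--(IV) have income at least $12$. Blocks of type (V), which exist only for $a=7$, have income $11$. We call them \emph{critical}.

\medskip\noindent\textbf{Critical blocks.}
Let $X$ be critical with hub $v$. Name its links $vw_1,\dots,vw_4$ in cyclic order so that, for $i=1,2,3$, a leg to a clause $H_i$ lies between $vw_i$ and $vw_{i+1}$. Let $W_i$ be the block of $w_i$. We have
\begin{equation}\label{eq:hub}
v+w_1+w_2+w_3+w_4=1 .
\end{equation}
Call $X$ \emph{special} if $\deg H_1=\deg H_3=4$, $\deg H_2\ge5$, and both $W_2$ and $W_3$ are pure. We add two rules for every critical block $X$.
\begin{enumerate}
\item[(R4)] For $i=1,2,3$, if $\deg H_i\ge5$, then $H_i$ sends $1/2$ to $X$. If $X$ is special, then $H_2$ sends $1$ instead.
\item[(R5)] For $i=2,3$, the block $W_i$ sends $1/2$ to $X$ along $vw_i$ if $W_i$ is mixed or $\deg H_{i-1}=\deg H_i=4$.
\end{enumerate}
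These rules give $X$ at least $1$. If at least two of $H_1,H_2,H_3$ have degree at least five, then (R4) suffices. If none has, then (R5) applies twice. If exactly one has, then $X$ is special or both rules apply.

It remains to check that all payments are affordable. For faces this is clear, since $6q-12\ge2q$ for $q\ge3$. For clauses and blocks we use the following observation. Consider a corner of $X$ formed by a link $vw_i$ and a leg to a clause~$H$. It is free, so the next corner along the leg is the only other straight corner of its face. Hence:
\begin{quote}
(T) If the next corner along the link is straight, then the face is a triangle on $X$, $W_i$, and $H$. In particular, a leg from $W_i$ to $H$ forms this straight corner with the link.
\end{quote}
If $W_2$ is pure, then (T) applies on both sides of $vw_2$. If moreover $\deg H_1=4$, then the variables of $H_1$ are $y,v,w_2,t_1$ in cyclic order, where $y\le w_1$ by~(F). Here $t_1$ is the facing variable of the leg from $W_2$ to $H_1$ on the side away from $vw_2$, and
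\begin{equation}\label{eq:quad}
v+w_1+w_2+t_1\ge1 .
\end{equation}

\begin{claim}
Every clause ends with nonnegative charge.
\end{claim}

\noindent After (R1), a clause of degree three has charge zero, and a clause of degree $d\ge4$ has charge $3d-12$. Under (R4) it pays nothing if $d\le4$, and at most $d$ otherwise. So only $d=5$ needs attention, where the available charge is $3$.

Let $X$ be special with $\deg H_2=5$. By~(T), the two legs next to the leg of $X$ at $H_2$ come from $W_2$ and $W_3$. We show that these blocks are not both critical. The variables of $H_2$ are $v,w_2,t,t',w_3$ in cyclic order, and $t+t'=w_1+w_4$ by~\eqref{eq:hub}. Suppose that $W_2$ is critical. Its legs to $H_1$ and $H_2$ are then alone in free sectors. By~\eqref{eq:chain}, we have $t_1\le u$ and $t\le u'$, where $v,u,u',u''$ are the four neighbors of $w_2$ in $P$. Now \eqref{eq:quad} gives
\[
w_1\ge1-v-w_2-u=u'+u''\ge t+u''.
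\]
If $W_3$ is critical as well, then symmetrically $w_4\ge t'$. This forces $u''=0$, a contradiction.

So, at a clause of degree five, each leg that is paid $1$ under (R4) lies next to a leg of a non-critical block. If all five legs come from critical blocks, the clause pays $5/2$. If four do, it pays at most $1+1+\frac12+\frac12=3$. If at most three do, it pays at most $3$. This proves the claim.

\begin{claim}
Every pure block ends with nonnegative charge.
\end{claim}

\noindent We only have to consider a pure block $W$ that pays under (R5), say along $\mu\ge1$ links. By~(T), each such link lies between two heavy legs of $W$, so $\mu\le h$. This settles type~(I). It also settles $c=5$ and $h\ge4$, since then $10+h-\mu/2\ge12$. If $c=5$ and $h=3$, then $\mu\le2$, because $W$ has more than six edges, and again $10+h-\mu/2\ge12$. If $W$ is of type~(II), then both its sectors contain a heavy leg and one contains two, so $h\ge3$. We are left with type~(III) with $h=2$ and with types (IV) and~(V). We show that such blocks never pay.

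By symmetry, let $W=W_2$ pay $X$, so that $\deg H_1=\deg H_2=4$. Let $t_1$ and $t_2$ be the facing variables of the legs from $W$ to $H_1$ and $H_2$ on the sides away from $vw_2$. From \eqref{eq:hub}, \eqref{eq:quad}, and the analogue of \eqref{eq:quad} for $H_2$, we get
\begin{equation}\label{eq:t}
t_1\ge w_3+w_4,\qquad t_2\ge w_1+w_4 .
\end{equation}
In all remaining cases, the two sectors of $W$ next to $vw_2$ are free. Let $w_2u$ and $w_2u'$ be their other links, on the sides of $H_1$ and $H_2$, respectively. Since $w_2$ has at least three links, $u\ne u'$, and so $v+w_2+u+u'\le1$.

Suppose that in both sectors the first leg is followed only by light legs. Their number is even by Claim~\ref{cl:sector}. Then \eqref{eq:chain} and \eqref{eq:t} give $w_4\le t_1\le u$ and $w_4\le t_2\le u'$, contradicting~\eqref{eq:star}.

Otherwise $W$ is of type (IV), and the two sectors have one and two legs. Say the sector of $H_1$ has one leg; the other case is symmetric. Then $t_1\le u$, and there is a variable $z\le u'$ with $t_2+z\le1$. At a point with $z=1$ we have $v=w_2=t_1=t_2=0$. By~\eqref{eq:t}, also $w_1=w_3=w_4=0$ at this point, contradicting~\eqref{eq:hub}. This proves the claim.

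\begin{claim}
Every mixed block ends with nonnegative charge.
\end{claim}

\noindent Let $Y$ be mixed, with $\sigma$ switches. Note that $\sigma$ is even and positive. Call an edge of $Y$ \emph{isolated} if both its corners at $Y$ are switches. We book each payment of $Y$ on one of its edges. A payment under (R3) is booked on the leg by which the face boundary reaches the switch. A payment under (R5) is booked on its link if that link is isolated. Otherwise it is booked on a heavy leg that forms a straight corner with the link, which exists by~(T).

Each of the two corners of a leg thus costs the leg at most $2$ if the corner is a switch, at most $1/2$ if it is straight and the leg is heavy, and nothing otherwise. Counting the income from (R1), an isolated edge has balance at least $-2$, every other edge has nonnegative balance, and a leg with two straight corners has balance at least $2$.

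There are at most $\sigma$ isolated edges. If $\sigma\ge4$, then the initial charge $6\sigma-12\ge2\sigma$ covers them. So let $\sigma=2$, and suppose that $Y$ has an isolated edge~$e$. Then $e$ is the only edge on its side. Since $Y$ does not have degree two, $e$ is the only isolated edge, and by~(B) the other side contains a hub. The side of $e$ contains none, as a hub has two links. Root the spanning tree of $Y$ at the end of $e$, and take a hub farthest from the root. The edge $e$ and the links of all other hubs lie in a single gap between the links of this hub. Any other gap is a sector with only straight corners. It contains a leg of balance at least $2$, or it is a single corner that receives $2$ under (R2). This covers $e$ and proves the claim.

\medskip
All final charges are nonnegative, but their sum is $-24$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
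The hardness statements follow from Theorem~\ref{thm:dis} for $s\ne\Delta$ and from Theorem~\ref{thm:biased} for $s=\Delta\ge2$; note that $\kappa=\max\{3,a\}$ if $b=1$. \Dis with $s=\Delta$ and \Bia with $s=\Delta=1$ are solvable by matching algorithms \cite[Theorems 2 and 3]{source}. Proposition~\ref{prop:small} covers $k<\kappa$, and Theorem~\ref{thm:alg} covers planar graphs with $\kappa\le k<\kappa_{\rm pl}$.
\end{proof}

\section{Conclusion}
Planarity alone makes no choice of district sizes easier, which answers the question of van Bevern et al. Outside the matching cases, both problems become hard as soon as the degree bound is at least three and allows any dissolution to exist. The only exception arises on planar graphs with integer ratio at least seven, where hardness sets in one degree later.

Two finer questions are not settled here. Our instances for $b=1$ and $3\le a=k\le6$ contain triangles, so we do not classify these four cases on planar \emph{bipartite} graphs. It would also be interesting to classify both problems on grid graphs, where large bundles are not available.

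\end{document}
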